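\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Ev}{\mathbf{Ev}}
\newcommand{\Nec}{\mathbf{Nec}}
\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\wCat}{\omega\text{-}\Cat}
\newcommand{\Enr}[1]{(#1)\text{-}\Cat}
\newcommand{\V}{\mathcal V}
\newcommand{\Sp}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
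\newcommand{\Cco}{\mathcal C^{\mathrm{coind}}}
\newcommand{\EE}{\mathbb E}
\newcommand{\Nv}{\mathfrak N}
\newcommand{\F}{\mathsf F}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\lan}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{The homotopy theory of Trimble-style weak $\omega$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trimble-style weak $\omega$-categories form the terminal coalgebra of an endofunctor built from an operad acting on path spaces. This universal property leaves open whether they agree with the higher categories of homotopy theory. We prove that they do when the operad is that of little intervals and each path carries a finite record of the events along it. After its equivalences are inverted, the terminal coalgebra becomes the $(\infty,1)$-category of coinductively complete $(\infty,\infty)$-categories. It follows that the associated $n$-categories are the usual weak $n$-categories for every $n$, and that the associated $\omega$-groupoids satisfy the homotopy hypothesis.

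Every $\omega$-category of Trimble's original kind is one of ours. For that smaller theory we obtain a comparison functor which detects equivalences and recovers a space from its fundamental $\omega$-groupoid, but we do not prove it to be an equivalence.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The purpose of this paper is to identify the homotopy theory of a terminal coalgebra of weak $\omega$-categories.

Trimble defined weak $n$-categories by enriching $n$ times, with composition at each stage parametrised by an operad \cite{Le}. His operad consists of reparametrisations of paths, and it enters each stage through its own fundamental higher groupoid. Cheng and Leinster \cite{CL} expressed one stage as an endofunctor and proved that it has a terminal coalgebra. This gives a category $\Tr$ of weak $\omega$-categories and strict functors, with a fundamental $\omega$-groupoid functor $\Pi_\omega\colon\Top\to\Tr$.

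Their theorem determines $\Tr$ up to isomorphism. It does not say whether all weak $\omega$-categories occur, or whether strict functors account for all the weak ones. There is room for doubt, because composition at each stage is a strict functor, so that parametrised interchange laws hold exactly. With the trivial operad the same construction gives strict $\omega$-categories, which already miss the $3$-type of the $2$-sphere \cite{Si}.

We settle both questions for one choice of the input data. The endofunctor makes sense for any category of spaces, operad, and path-space functor on which the operad acts. We take symmetric simplicial sets, the little intervals operad, and \emph{paths with events}. Such a path consists of finitely many steps, each occupying an interval of time, and steps whose intervals overlap take place concurrently. Forgetting the steps leaves an ordinary path. Write $\wCat$ for the resulting terminal coalgebra and $\mathcal W$ for its class of equivalences, defined in the usual coinductive way.

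\begin{mainthm}\label{A}
There is an equivalence of $(\infty,1)$-categories
\[
\wCat[\mathcal W^{-1}]\ \simeq\ \Cco,
\]
where $\Cco$ consists of the $(\infty,\infty)$-categories in which every coinductively invertible cell is an equivalence. Moreover:
\begin{enumerate}
\item the fundamental $\omega$-groupoid functor induces an equivalence between the homotopy theories of spaces and of $\omega$-groupoids;
\item the $\omega$-categories whose cells above dimension $n$ are invertible correspond to the $(\infty,n)$-categories;
\item the $n$-categories obtained by Trimble's finite induction from the same data, with their equivalences inverted, form the $(\infty,1)$-category of weak $n$-categories.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{B}
There is a restriction functor $\Tr\to\wCat$ that leaves underlying globular sets unchanged. The resulting functor $\Tr\to\Cco$ inverts exactly the equivalences, and sends $\Pi_\omega X$ to the homotopy type of $X$, naturally in $X$.
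\end{mainthm}

The statement one would most like is Theorem~\ref{A} for $\Tr$ itself. We have not proved this. Remark~\ref{rem:short} locates the step at which events are needed.

For a single stage of enrichment, it is no surprise that categories weakened by a contractible operad are the same as $(\infty,1)$-categories. The difficulty lies in iterating the comparison, and it has three parts.

First, the comparison at one stage is applied to the hom-objects of the next. So every functor in it, including the middle terms of zigzags, must preserve products up to isomorphism. The usual rigidification functors and bar constructions do not. Paths with events do, because two finite sets of events can be superimposed.

Secondly, the zigzags must respect the operad that acts at the next stage. We arrange this by giving them a natural section over path categories.

Thirdly, in infinite dimensions the induction has no base. We define the nerve of an $\omega$-category as the limit of a tower, and keep the limit fibrant by carrying chosen fillers up the tower.

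The paper follows this order. After the background in Section~\ref{s:back}, Section~\ref{s:paths} defines paths with events. Section~\ref{s:step} treats one stage of enrichment, and Section~\ref{s:diag} extends this to diagrams. Section~\ref{s:nerve} constructs the nerve, Section~\ref{s:main} proves the equivalence, and Section~\ref{s:cons} completes the proofs of Theorems~\ref{A} and~\ref{B}. Two technical lemmas are postponed to an appendix.

The closest earlier results concern groupoids. Henry \cite{He} reduced the homotopy hypothesis for Grothendieck $\omega$-groupoids to a conjecture on pushouts, Henry and Lanari \cite{HL} proved the hypothesis in dimension three, and a recent preprint \cite{OA} proves the conjecture. That proof uses both the invertibility of cells and the freeness of the theory. Neither is available here, and we do not use it. Cheng \cite{Ch} compared Trimble-style theories with globular operads, without comparing homotopy theories. On the homotopical side, Goldthorpe \cite{Go} studied fixed points of enrichment, and $\Cco$ is described by Ozornova, Rovelli and Walde \cite{ORW}; see also \cite{GH}. We know of no earlier proof, for $n\ge4$ or $n=\omega$, that a globular algebraic definition of weak $n$-category has the expected homotopy theory.

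Several ideas are borrowed. Necklaces are due to Dugger and Spivak \cite{DS}, and have been used for iterated coherent nerves by Gindi \cite{Gi}. Cube complexes of concurrent events are familiar in directed homotopy theory, for instance in \cite{Zi}. Objects with chosen fillers were studied by Nikolaus \cite{Ni}. That little intervals behave well under strict interchange goes back to Dunn \cite{Du}; see also \cite{BFV}.

\subsection*{Notation and terminology}

Operads are non-symmetric, and ``product-preserving'' refers to finite products. A property of an enriched category or functor holds \emph{locally} if it holds on all hom-objects. The same three constructions occur at three levels:
\[
\begin{array}{l|ccc}
&\text{one stage}&\text{diagrams}&\text{all dimensions}\\ \hline
\text{towards algebra}&\Gamma&\Gamma^-,\ \Gamma^+&\Pi,\ \Pi^+\\
\text{towards homotopy theory}&\Nv&N&R\\
\text{middle of the zigzag}&Q&Q^+&H
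\end{array}
\]

\section{Background}\label{s:back}

Let $\V$ have finite products and let $P$ be an operad in $\V$. A \textbf{$(\V,P)$-category} $B$ has a set of objects, hom-objects $B(x,y)\in\V$, and maps
\[
P(k)\times B(x_0,x_1)\times\dots\times B(x_{k-1},x_k)\to B(x_0,x_k)\qquad(k\ge0)
\]
satisfying the axioms of an operad action. Functors preserve these maps strictly. A product-preserving functor $F\colon\V\to\V'$ can be applied locally, giving $F_*\colon\Enr{\V,P}\to\Enr{\V',FP}$.

When $\V$ is a presheaf category, the free $(\V,P)$-category on a graph has as hom-objects the coproducts of the domains above. We write $\Sigma Z$ for the free $(\V,P)$-category on two objects and a single non-empty hom-object $Z$.

\begin{definition}
A \textbf{path structure} is a category $\mathcal B$ with finite products, an operad $P$ in $\mathcal B$, and a product-preserving functor $\Gamma\colon\mathcal B\to\Enr{\mathcal B,P}$. Its \textbf{enrichment endofunctor} acts on product-preserving functors $\Pi\colon\mathcal B\to\V$ by
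\[
D(\V,\Pi)=\bigl(\Enr{\V,\Pi P},\ \Pi_*\Gamma\bigr).
\]
\end{definition}

Trimble's path structure has $\mathcal B=\Top$. The $k$th space of his operad consists of the endpoint-preserving maps $[0,1]\to[0,k]$, and $\Gamma X=\Path X$ has the points of $X$ as objects and path spaces as homs.

\begin{theorem}[Cheng--Leinster {\cite[Section 7]{CL}}]
Let $(\V_n,\Pi_n)$ be the result of applying $D$ to the terminal category $n$ times. The limit $(\V_\omega,\Pi)$ of this tower is the terminal coalgebra for $D$. In particular $\V_\omega\cong\Enr{\V_\omega,\Pi P}$ and $\Pi=\Pi_*\Gamma$.
\end{theorem}

\begin{proof}
The source states this for $\Top$, but it holds for any path structure. A compatible sequence of $(\V_n,\Pi_nP)$-categories has a single set of objects, and its homs and composition maps are objects and morphisms of $\V_\omega$. So $D$ preserves the limit, and Ad\'amek's theorem \cite{Ad} applies.
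\end{proof}

We shall define functors into $\V_\omega$, and transformations between them, by recursive equations like $\Pi=\Pi_*\Gamma$. Such an equation expresses the truncation to $\V_{n+1}$ in terms of the truncation to $\V_n$, so it is a definition by induction on $n$. Identities are proved in the same way. Finite limits in $\V_\omega$ are computed on objects and locally.

In our examples $P(0)$ is terminal, which supplies identity cells. We fix a point of $P(2)$, which supplies a composite $gf$ for cells $f\colon x\to y$ and $g\colon y\to z$ of any positive dimension.

\begin{definition}\label{d:equiv}
The \textbf{invertible} cells of $A\in\V_\omega$ form the largest class such that, for each $f\colon x\to y$ in the class, there are cells $g,g'\colon y\to x$ and cells $1_x\to gf$ and $fg'\to1_y$ in the class.

A functor $F\colon A\to B$ is an \textbf{equivalence} if it, and every functor it induces on iterated homs, has the following property: each object $b$ of the codomain admits an invertible cell $Fa\to b$. It is a \textbf{trivial fibration} if all these functors are surjective on objects.
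\end{definition}

Identity cells are invertible, so trivial fibrations are equivalences. Compare \cite{FHM}.

We turn to homotopy theory. Let $\Sp$ be the category of presheaves on non-empty finite sets, or \emph{symmetric simplicial sets}. We call its objects \textbf{spaces}. Write $J^I$ for the space represented by $I$, put $J^k=J^{\{0,\dots,k\}}$, and let $U\colon\Sp\to\sSet$ take the underlying simplicial set. A topological space $X$ gives a space $\Sing X$, whose value at $I$ is the set of continuous maps $\Delta^I\to X$.

By \cite[Section 8.3]{Ci}, $\Sp$ is a cofibrantly generated cartesian model category in which the cofibrations are the monomorphisms and the weak equivalences are detected by $U$. The functor $U$ has adjoints $U_!\dashv U\dashv U_*$, and both adjunctions are Quillen equivalences. Hence
\[
\F=U_*\mathrm{Ex}^\infty U
\]
is a product-preserving fibrant replacement functor on $\Sp$. If $Uf$ is a trivial fibration then so is $\F f$.

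Every edge of $UK$ is invertible in its fundamental category. So $U$ takes weak equivalences to categorical equivalences, and is also left Quillen for Joyal's model structure.

For a simplicial set $Y$, let $\Map_Y(x,y)$ denote the mapping space in the $(\infty,1)$-category it presents. A \textbf{necklace} is a wedge $\Delta^{n_1}\vee\dots\vee\Delta^{n_r}$, glued end to end, with $\Delta^0$ allowed. Necklaces and endpoint-preserving maps form a category $\Nec$.

\begin{theorem}[Dugger--Spivak {\cite[Section 5]{DS}}]\label{t:DS}
For every simplicial set $Y$, the nerve of the category of necklaces in $Y$ from $x$ to $y$ is naturally weakly equivalent to $\Map_Y(x,y)$. Concatenation corresponds to composition.
\end{theorem}

For $X\colon\Delta^\op\to\Sp$, let $\diag X$ be the simplicial set with $k$-simplices $X_k(\{0,\dots,k\})$. The functor $\diag$ preserves products, and has a right adjoint $E$ given by $E_nY=U_*(Y^{\Delta^n})$. Segal and completeness conditions are understood up to homotopy.

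\begin{proposition}\label{p:diag}
\begin{enumerate}
\item The functor $\diag$ takes levelwise weak equivalences to categorical equivalences. It does the same for fully faithful, essentially surjective maps of Segal spaces.
\item If $X$ is a Segal space, the mapping spaces of $\diag X$ are naturally equivalent to the homotopy fibres of $X_1\to X_0^2$.
\item If $Y$ is a quasi-category then $EY$ is a complete Segal space, each $E_nY\to(E_0Y)^{n+1}$ is a fibration between fibrant spaces, and $\diag EY\to Y$ is a categorical equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\diag X=\int^n\Delta^n\times UX_n$, and this is a homotopy coend for Joyal's model structure. This proves the first assertion. The fibrancy claims hold because $U_*$ is right Quillen for that structure. The composite $\diag\circ\, U_!$ is the left Quillen equivalence $t_!$ from complete Segal spaces to quasi-categories of \cite[Section 4]{JT}. The rest now follows from Rezk's description of completion \cite[Theorem 7.7 and Section 14]{Re}.
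\end{proof}

Finally, let $\C$ be the limit of the $(\infty,1)$-categories of $(\infty,r)$-categories along the core functors. Its objects are the $(\infty,\infty)$-categories. Definition~\ref{d:equiv} makes sense in $\C$, where the invertible cells are called \textbf{coinductive isomorphisms}. An object is \textbf{coinductively complete} if these are all equivalences. A map is \textbf{$\infty$-surjective} if it, and every map it induces on iterated homs, is essentially surjective.

\begin{theorem}[Ozornova--Rovelli--Walde \cite{ORW}]\label{t:ORW}
The coinductively complete objects form a reflective subcategory $\Cco\subset\C$. The reflection $\ell$ inverts exactly the maps that are $\infty$-surjective up to coinductive isomorphisms. In particular it inverts all $\infty$-surjections.
\end{theorem}

\section{Paths with events}\label{s:paths}

Let $\EE$ be the topological space of intervals $[a,b]\subset[0,1]$ with $a<b$, which we identify with increasing affine maps $[0,1]\to[0,1]$. Put
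\[
[a,b]\preceq[a',b']\iff a\le a'\text{ and }b\le b',\qquad\quad
[a,b]\ll[a',b']\iff b\le a'.
\]
The little intervals operad $C$ has $C(k)=\{c_1\ll\dots\ll c_k\}\subset\EE^k$. From now on $P=\Sing C$, and a \textbf{$P$-category} is an $(\Sp,P)$-category. We write $\EE(I)$ for $(\Sing\EE)(I)$, with the two relations defined pointwise.

\begin{definition}
An \textbf{event set} is a set with a partial order $\preceq$ and an irreflexive relation $\ll$ contained in it, such that $p'\preceq p\ll q\preceq q'$ implies $p'\ll q'$. Morphisms preserve both relations. We write $\Ev$ for the category of finite event sets.
\end{definition}

Each $\EE(I)$ is an event set. Let $\lan n$ be the chain with $n$ elements and empty relation $\ll$. Let $\Phi\oplus\Psi$ be the disjoint union in which $p\ll q$ for all $p\in\Phi$ and $q\in\Psi$.

For $\Phi\in\Ev$, the morphisms $\Phi\to\EE$ form a convex subset $\Conf(\Phi)$ of Euclidean space. It is non-empty, since we may choose a linear extension of $\Phi$ and place disjoint intervals in that order.

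\begin{definition}
For $\Phi\in\Ev$, let $T_\Phi$ be the simplicial set whose $n$-simplices are the chains $S_0\subset\dots\subset S_n$ of $\preceq$-down-sets of $\Phi$ such that $S_n\setminus S_0$ contains no pair $p\ll q$. Its endpoints are $\emptyset$ and $\Phi$. Taking preimages makes $T_\Phi$ contravariant in $\Phi$.
\end{definition}

A vertex records which events have happened. Directly from the definition,
\[
T_{\lan n}=\Delta^n,\qquad T_{\Phi\oplus\Psi}=T_\Phi\vee T_\Psi.
\]
So the necklaces are the $T_\Psi$ with $\Psi=\lan{n_1}\oplus\dots\oplus\lan{n_r}$. We call such event sets necklaces too.

For a necklace $\Psi$ and any $\Phi$, the morphisms $\Phi\to\Psi$ correspond to the endpoint-preserving maps $T_\Psi\to T_\Phi$. Indeed, such a map is determined by a chain $\emptyset=S_0\subset\dots\subset S_n=\Phi$, and it comes from the morphism sending $S_l\setminus S_{l-1}$ to the $l$th element of $\Psi$. Thus $\Nec^\op$ is a full subcategory of $\Ev$.

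\begin{lemma}\label{l:final}
The inclusion $\Nec^\op\to\Ev$ is homotopy final.
\end{lemma}

\begin{proof}
The comma category under $\Phi$ is opposite to the category of necklaces in $T_\Phi$ from $\emptyset$ to $\Phi$. By Theorem~\ref{t:DS}, we must show that $\Map_{T_\Phi}(\emptyset,\Phi)$ is contractible. We use induction on the size of $\Phi$, the empty case being clear.

Let $p$ be minimal for $\preceq$. The map $S\mapsto S\cup\{p\}$ factors through $T_{\Phi\setminus p}$. It receives a homotopy $T_\Phi\times\Delta^1\to T_\Phi$ from the identity, constant at the vertex $\Phi$.

To check that this homotopy is simplicial, take a simplex $S_0\subset\dots\subset S_n$ with $p\notin S_0$. No event satisfies $q\ll p$. If $p\ll q$ with $q\in S_n\setminus S_0$, then $p\in S_n\setminus S_0$ as $S_n$ is a down-set, which is impossible. So $(S_n\setminus S_0)\cup\{p\}$ contains no pair related by $\ll$.

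It follows that $\Map_{T_\Phi}(\emptyset,\Phi)$ is a homotopy retract of $\Map_{T_{\Phi\setminus p}}(\emptyset,\Phi\setminus p)$, which is contractible.
\end{proof}

\begin{definition}
The \textbf{realisation} of a functor $G\colon\Ev\to\Set$ is the space
\[
|G|(I)=\colim_{\alpha\colon\Phi\to\EE(I)}G(\Phi).
\]
We write its elements as $[\alpha,g]$, where $g\in G(\Phi)$.
\end{definition}

The indexing category is filtered, with the finite subsets of $\EE(I)$ cofinal. So realisation preserves products.

\begin{proposition}\label{p:real}
There is a natural zigzag of weak equivalences
\[
U|G|\ \simeq\ \hocolim_{\Psi\in\Nec^\op}G(\Psi).
\]
For a necklace $\Psi$ and $\alpha\in\Conf(\Psi)$, the map $g\mapsto[\alpha,g]$ corresponds to the inclusion of $G(\Psi)$.
\end{proposition}

\begin{proof}
Consider the bisimplicial set
\[
(m,k)\ \longmapsto\coprod_{\Phi_0\to\dots\to\Phi_k}G(\Phi_0)\times\bigl(U\Sing\Conf(\Phi_k)\bigr)_m.
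\]
For fixed $m$, this is the homotopy colimit of the diagram whose colimit is $(U|G|)_m$. That diagram is filtered, so the map to $U|G|$ is a weak equivalence. Each $\Conf(\Phi)$ is contractible, so the projection to $\hocolim_\Ev G$ is a weak equivalence too. Now apply Lemma~\ref{l:final}. The last assertion is visible in this zigzag.
\end{proof}

\begin{corollary}\label{c:edge}
Let $G_\bullet\colon\Ev\to\sSet$. Suppose that $G_\bullet\lan n\to G_\bullet\Psi$ is a weak equivalence for every necklace $\Psi$ with $n$ elements. Then the map from $G_\bullet\lan1$ to the diagonal of $k\mapsto U|G_k|$, given by the interval $[0,1]$, is a weak equivalence.
\end{corollary}

\begin{proof}
The functor sending a necklace with $n$ elements to $\lan n$ is right adjoint to the inclusion of the chains. It is therefore homotopy final. So $\hocolim_\Psi G_\bullet\Psi\simeq\hocolim_nG_\bullet\lan n$, and $\lan1$ is terminal among the chains.
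\end{proof}

Suppose we have functors $G_{x,y}\colon\Ev\to\Set$ indexed by pairs from a set, and natural concatenation maps
\[
G_{x,y}(\Phi)\times G_{y,z}(\Psi)\to G_{x,z}(\Phi\oplus\Psi)
\]
that are associative, with units in $G_{x,x}(\emptyset)$. Then the spaces $|G_{x,y}|$ are the homs of a $P$-category. For $c\in P(k)(I)$ we put
\[
c\bigl([\alpha_1,g_1],\dots,[\alpha_k,g_k]\bigr)=[\alpha,\ g_1\cdots g_k],
\]
where $\alpha\colon\Phi_1\oplus\dots\oplus\Phi_k\to\EE(I)$ is $c_i\circ\alpha_i$ on $\Phi_i$. The axioms follow from the associativity of concatenation and of the composition of affine maps.

\begin{definition}
For a simplicial set $Y$, let $\Gamma Y$ be the $P$-category whose objects are the vertices of $Y$ and whose homs are
\[
\Gamma Y(x,y)=\bigl|\Phi\mapsto\Hom(T_\Phi,Y)_{x,y}\bigr|.
\]
The subscript prescribes the images of the endpoints. For a space $K$ we write $\Gamma K$ for $\Gamma UK$.

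The functor $\Gamma$ preserves products, so $(\Sp,P,\Gamma)$ is a path structure. We write $\Pi\colon\Sp\to\wCat$ for its terminal coalgebra.
\end{definition}

Proposition~\ref{p:real} and Theorem~\ref{t:DS} give the following.

\begin{corollary}\label{c:homs}
For every simplicial set $Y$ we have $\Gamma Y(x,y)\simeq\Map_Y(x,y)$, naturally. In particular, $\Gamma$ takes categorical equivalences to local weak equivalences.
\end{corollary}

We need one variant. Replacing $\EE(I)$ throughout by the cartesian power $\EE^I$ gives a product-preserving functor $\Gamma^\ch$. Restriction to the vertices of $\Delta^I$ makes $\Gamma^\ch Y$ a $P$-category and gives a natural functor $\Gamma Y\to\Gamma^\ch Y$.

\begin{lemma}\label{l:ch}
The functor $\Gamma Y\to\Gamma^\ch Y$ is a local weak equivalence. If $Y\to Y'$ is a trivial fibration then so is each $U\Gamma^\ch Y(x,y)\to U\Gamma^\ch Y'(x,y)$.
\end{lemma}

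\begin{proof}
The space $I\mapsto\Conf(\Phi)^I$ is contractible, so the proof of Proposition~\ref{p:real} applies to both realisations, compatibly. This gives the first claim.

The subsets $\Phi^I\subset\EE^I$ are cofinal, where $\Phi\subset\EE$ is finite and contains a pair $p\ll q$. So $U\Gamma^\ch Y(x,y)$ is a filtered colimit of the simplicial sets $m\mapsto\Hom(T_{\Phi^{m+1}},Y)_{x,y}$.

A down-set $S$ satisfies $S\times\Phi=\Phi\times S$ only if $S$ is $\emptyset$ or $\Phi$, and these two vertices span no edge. So the equaliser of $T_\Phi\rightrightarrows T_{\Phi^2}$ consists of the two endpoints. A monomorphism of cosimplicial simplicial sets that is an isomorphism on these equalisers is a Reedy cofibration \cite[X.4]{BK}. Hence $\partial\Delta^1\to T_{\Phi^{\bullet+1}}$ is one. Each term of the colimit therefore preserves trivial fibrations, and so does the colimit.
\end{proof}

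\section{One stage of enrichment}\label{s:step}

We now compare $P$-categories with quasi-categories by product-preserving functors. The idea is to repeat the construction of $\Gamma$ with $P$-categories as test objects.

\begin{definition}
For $\Phi\in\Ev$, let $K_\Phi$ be the $P$-category whose objects are the down-sets of $\Phi$, with
\[
K_\Phi(S,S')=\Sing\Conf(S'\setminus S)
\]
if $S\subset S'$, and empty homs otherwise. The composite $c(\alpha_1,\dots,\alpha_k)$ is $c_i\circ\alpha_i$ on the domain of $\alpha_i$. A morphism $h\colon\Phi\to\Psi$ gives $K_h\colon K_\Psi\to K_\Phi$, by taking preimages of down-sets and composing configurations with $h$.
\end{definition}

Fix $I$, and consider an arrow $\alpha\colon S'\setminus S\to\EE(I)$ with $S\ne S'$. Call it \textbf{normal} if, at every point of $\Delta^I$, the convex hull of its intervals is $[0,1]$. A \textbf{cut} of $\alpha$ is a partition of $S'\setminus S$ into non-empty sets $A,A'$ with $\alpha(p)\ll\alpha(q)$ for all $p\in A$ and $q\in A'$. Call $\alpha$ \textbf{prime} if it is normal and has no cut.

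\begin{lemma}\label{l:free}
For each $I$, the $P(I)$-category $K_\Phi(I)$ is free on its primes. Consequently $K_{\Phi\oplus\Psi}$ is the pushout obtained by joining $K_\Phi$ and $K_\Psi$ at an endpoint.
\end{lemma}

\begin{proof}
The cuts of $\alpha$ are nested, since otherwise we would have $\alpha(p)\ll\alpha(q)\ll\alpha(p)$ for some $p,q$. So there is a unique finest partition $A_1,\dots,A_r$ with $\alpha(A_1)\ll\dots\ll\alpha(A_r)$. Each $S\cup A_1\cup\dots\cup A_i$ is a down-set, as $\alpha$ preserves $\preceq$.

Let $c_i$ be the pointwise convex hull of $\alpha(A_i)$, which is continuous. Then $c\in P(r)(I)$, the arrows $\alpha_i=c_i^{-1}\circ\alpha|_{A_i}$ are prime, and $\alpha=c(\alpha_1,\dots,\alpha_r)$. Any expression of $\alpha$ in terms of primes must use this partition and these hulls. The only arrow $S\to S$ is the nullary composite. This proves freeness.

Each prime of $K_{\Phi\oplus\Psi}$ lies in just one of $K_\Phi$ and $K_\Psi$. Colimits of $P$-categories are computed separately for each $I$, so the last claim follows.
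\end{proof}

Put $K^n=K_{\lan n}$. Its objects are $0,\dots,n$, and an arrow $i\to j$ is a chain $\alpha_{i+1}\preceq\dots\preceq\alpha_j$. A simplex $\sigma=(S_0\subset\dots\subset S_n)$ of $T_\Phi$ gives a functor $K_\sigma\colon K^n\to K_\Phi$. It sends $i$ to $S_i$ and assigns the interval $\alpha_l$ to every event of $S_l\setminus S_{l-1}$. Taking $\Phi$ to be a chain makes $K^\bullet$ cosimplicial. So we have a nerve
\[
(\Nv B)_n=\Hom(K^n,B),
\]
with a left adjoint $L$. The functors $K_\sigma$ define a natural map $\kappa\colon T_\Phi\to\Nv K_\Phi$. If $\Psi$ is a necklace, its adjunct $LT_\Psi\to K_\Psi$ is an isomorphism, by Lemma~\ref{l:free}.

\begin{lemma}\label{l:cells}
Let $Y\subset\Delta^n$ be the boundary or an inner horn, with $n\ge1$. Then $LY\to K^n$ is a pushout of $\Sigma Z_Y\to\Sigma Z$ for a monomorphism of spaces $Z_Y\to Z$. For an inner horn, this monomorphism is a weak equivalence.
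\end{lemma}

\begin{proof}
Define the support of a prime $\alpha\colon i\to j$ to consist of $i$, $j$, and the $l$ between them with $\alpha_l\ne\alpha_{l+1}$. The inclusion of a face $A\subset[n]$ identifies the primes of the corresponding $K^A$ with the primes of $K^n$ whose support lies in $A$. Now $Y$ is the colimit of its faces, and the free functor preserves colimits. So $LY(I)$ is free on the primes whose support is a face of $Y$.

Let $Z\subset K^n(0,n)$ consist of the normal arrows, and let $Z_Y$ be its intersection with $LY$. All primes that do not run from $0$ to $n$ lie in $LY$. So $Z(I)\setminus Z_Y(I)$ is exactly the set of missing primes, which gives the pushout.

The space $Z$ is $\Sing$ of a non-empty convex set. For $Y=\Lambda^n_i$, the space $Z_Y$ is the union of the subspaces
\[
\Sing\{\alpha_l\ll\alpha_{l+1}\}\quad(0<l<n),\qquad
\Sing\{\alpha_l=\alpha_{l+1}\}\quad(0<l<n,\ l\ne i)
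\]
of $Z$. The defining sets are convex. A family of them has empty intersection exactly when it contains both conditions for some $l$. So the nerve of this cover is a cone, with apex the condition $\alpha_i\ll\alpha_{i+1}$, and $Z_Y$ is contractible.
\end{proof}

\begin{corollary}\label{c:qcat}
If $B$ is locally fibrant then $\Nv B$ is a quasi-category. If a functor is surjective on objects and locally a trivial fibration, its nerve is a trivial fibration.
\end{corollary}

\begin{definition}
For a $P$-category $B$, let $QB$ have the same objects, and homs
\[
QB(x,y)=\bigl|\Phi\mapsto\Hom(K_\Phi,B)_{x,y}\bigr|.
\]
Concatenation is supplied by Lemma~\ref{l:free}. Define functors
\[
B\xleftarrow{\ q\ }QB\xrightarrow{\ r\ }\Gamma\Nv B,\qquad
q[\alpha,F]=F(\alpha),\quad r[\alpha,F]=[\alpha,\Nv F\circ\kappa].
\]
\end{definition}

In the formula for $q$, we read $\alpha$ as an arrow $\emptyset\to\Phi$ of $K_\Phi$. The functor $Q$ preserves products, and $q$ and $r$ are natural.

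Next we construct the section. Given $g\colon T_\Phi\to Y$, define $\hat g\colon K_\Phi\to\Gamma Y$ by
\[
\hat g(S)=g(S),\qquad\hat g(\alpha\colon S\to S')=\bigl[\alpha,\ g|_{T_{S'\setminus S}}\bigr],
\]
where $T_{S'\setminus S}$ is embedded in $T_\Phi$ by taking unions with $S$. This is a functor. Indeed, for a chain $S_0\subset\dots\subset S_k$ of down-sets, the morphism $S_k\setminus S_0\to\bigoplus_i(S_i\setminus S_{i-1})$ carries the restriction of $g$ to the concatenation of its $k$ restrictions.

The relations in the colimit defining $\Gamma Y$ give
\[
\widehat{g\circ T_h}=\hat g\circ K_h,\qquad\widehat{g\circ\sigma}=\hat g\circ K_\sigma
\]
for every morphism $h$ and simplex $\sigma$. Also $g\mapsto\hat g$ preserves concatenation. So we obtain natural maps
\[
\upsilon\colon Y\to\Nv\Gamma Y,\quad y\mapsto\hat y,\qquad\qquad
s\colon\Gamma Y\to Q\Gamma Y,\quad[\alpha,g]\mapsto[\alpha,\hat g],
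\]
and they satisfy
\begin{equation}\label{e:sec}
qs=1,\qquad rs=\Gamma\upsilon.
\end{equation}

\begin{proposition}\label{p:step}
Let $B$ be a locally fibrant $P$-category.
\begin{enumerate}
\item The functors $q$ and $r$ are local weak equivalences. Hence $\Map_{\Nv B}(x,y)\simeq B(x,y)$, naturally in $B$. On vertices this respects composites and identities up to homotopy.
\item For any $\phi\colon\Gamma Y\to B$, the map $\Nv\phi\circ\upsilon\colon Y\to\Nv B$ acts on mapping spaces as $\phi$ acts on homs.
\end{enumerate}
\end{proposition}

\begin{proof}
The transformation $\Hom(K_\Phi,B)\to\Hom(T_\Phi,\Nv B)$ is bijective on necklaces. So $r$ is a local weak equivalence by Proposition~\ref{p:real}.

Let $B^k$ have the objects of $B$ and the homs $B(x,y)^{J^k}$. The functor $B\to B^k$ is a section of a local trivial fibration. By Corollaries~\ref{c:qcat} and~\ref{c:homs} and the result for $r$, each $QB\to QB^k$ is a local weak equivalence. So it suffices to show that $q$ induces a weak equivalence from the diagonal of $k\mapsto UQB^k(x,y)$ to that of $k\mapsto UB^k(x,y)$.

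Put $G_k(\Phi)=\Hom(K_\Phi,B^k)_{x,y}$. By Lemma~\ref{l:cells}, the functor sending a simplicial set $Y$ to $k\mapsto\Hom(LY,B^k)$ takes inner anodyne maps to trivial fibrations. A necklace $T_\Psi$ with $n$ events has the same spine as $\Delta^n$, and both spine inclusions are inner anodyne. So Corollary~\ref{c:edge} applies.

As $K^1$ is free on one arrow, $G_\bullet\lan1=UB(x,y)$. The composite of the resulting weak equivalence with $q$ is the standard weak equivalence from $UB(x,y)$ to the diagonal of $k\mapsto U(B(x,y)^{J^k})$. So $q$ is a local weak equivalence.

A vertex of $B(x,y)$ lifts to a vertex of $QB(x,y)$ with a single event, which $r$ sends to the corresponding edge of $\Nv B$. The functors $q$ and $r$ preserve composition, so Theorem~\ref{t:DS} completes (i).

For (ii), equations~\eqref{e:sec} show that $Q\phi\circ s\colon\Gamma Y\to QB$ lifts $\phi$ along $q$ and lifts $\Gamma(\Nv\phi\circ\upsilon)$ along $r$.
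\end{proof}

\section{One stage of enrichment for diagrams}\label{s:diag}

To iterate, we need a single category that contains both the hom-objects and the nerves. Let $\Delta^\infty$ be the category of sequences of objects of $\Delta$ that are eventually $0$. It is isomorphic to $\Delta\times\Delta^\infty$, and we write its objects as $(n,c)$ when convenient.

\begin{definition}
A diagram $X\colon(\Delta^\infty)^\op\to\Sp$ is \textbf{reduced} if every map
\[
X(n_1,\dots,n_j,0,0,\dots)\to X(n_1,\dots,n_j,0,c)\qquad(j\ge0)
\]
is an isomorphism. Let $\M$ be the category of reduced diagrams, and let $\iota\colon\Sp\to\M$ form constant diagrams.
\end{definition}

The category $\M$ is a presheaf category. The terms ``fibrant'', ``weak equivalence'' and ``trivial fibration'' refer to the levelwise notions. The \textbf{objects} of $X$ are the vertices of $X(0)$. Its \textbf{hom} $X(x,y)$ is the homotopy fibre of $X(1,-)\to X(0)^2$.

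Every $X$ is called $0$-complete. It is \textbf{$(r+1)$-complete} if $X(-,c)$ is a Segal space for all $c\in\Delta^r$, the Segal space $X(-,0)$ is complete, and all homs are $r$-complete. This says that $X$ restricts to a complete $(r+1)$-fold Segal space \cite{BSP}. Call $X$ \textbf{complete} if it is $r$-complete for all $r$.

Let $\M^c\subset\M$ consist of the complete fibrant diagrams. Its localisation at the weak equivalences is $\C$, by Lemma~\ref{l:reduced}.

An $(\M,\iota P)$-category $B$ is a reduced diagram of $P$-categories $B(c)$ with a common set of objects. We apply $\Nv$, $Q$ and $\F$ to it levelwise. The operad $P$ acts on $\F B$ through $P\to\F P$.

\begin{definition}
Define $N\colon\Enr{\M,\iota P}\to\M$ and $\Gamma^-\colon\M\to\Enr{\M,\iota P}$ by
\begin{align*}
NB(n,c)&=E_n\Nv B(c)\ \times_{(E_0\Nv B(c))^{n+1}}\ \bigl(E_0\Nv B(0)\bigr)^{n+1},\\
\Gamma^-X(c)&=\Gamma\diag X(-,c).
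\end{align*}
\end{definition}

The pullback makes $NB$ reduced, and the objects of $NB$ are those of $B$. The functor $N$ preserves limits. The functor $\Gamma^-$ preserves products, and $\Gamma^-\iota K=\iota\Gamma K$.

The counit of $\diag\dashv E$ gives $\varepsilon\colon\diag NB(-,c)\to\Nv B(c)$. The adjuncts of $\upsilon$ give a natural map
\[
b\colon X\to N\Gamma^-X\qquad\text{with}\qquad\varepsilon\circ\diag b=\upsilon.
\]
It lands in the pullback because $X(0,c)=X(0,0)$.

\begin{lemma}\label{l:N}
Let $B$ be a locally fibrant $(\M,\iota P)$-category, and let $X\in\M$ be complete.
\begin{enumerate}
\item The diagram $NB$ is fibrant, each $NB(-,c)$ is a Segal space, and $NB(-,0)$ is complete. The map $\varepsilon$ is a categorical equivalence, and $NB(x,y)\simeq B(x,y)$ naturally.
\item There is a natural equivalence $\Gamma^-X(x,y)\simeq X(x,y)$.
\item Under these equivalences, for any $\phi\colon\Gamma^-X\to B$, the map $N\phi\circ b\colon X\to NB$ acts on objects and on homs as $\phi$ does.
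\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary~\ref{c:qcat} and Proposition~\ref{p:diag}(iii), the pullback defining $NB$ is a homotopy pullback of fibrant spaces. So $NB(-,c)$ is a Segal space, and its map to $E\Nv B(c)$ is fully faithful and bijective on objects. For $c=0$ this map is an isomorphism. The rest of (i) follows from Propositions~\ref{p:diag} and~\ref{p:step}(i).

Part (ii) follows from Corollary~\ref{c:homs} and Proposition~\ref{p:diag}(ii). For (iii), we have $\varepsilon\circ\diag(N\phi\circ b)=\Nv\phi\circ\upsilon$, so Proposition~\ref{p:step}(ii) applies. All these equivalences are natural in $c$.
\end{proof}

We shall form pullbacks of $\omega$-categories, so we need a version of $\Gamma^-$ that preserves trivial fibrations. Give the category of functors $\Delta^\op\to\Sp$ its projective model structure. Choose a Reedy cofibrant replacement $G^\bullet\to\Delta^\bullet$ of the cosimplicial object of representables, with $G^0=\Delta^0$. For $X\colon\Delta^\op\to\Sp$, let $X'_n$ be the space of maps $G^n\to X$.

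The functor $X\mapsto X'$ preserves products, and $X'_0=X_0$. The natural map $X\to X'$ is a levelwise weak equivalence if $X$ is levelwise fibrant. Levelwise trivial fibrations are sent to Reedy trivial fibrations.

\begin{definition}
Put $\Gamma^+X(c)=\F\,\Gamma^\ch\diag\bigl(X(-,c)'\bigr)$. Let $\lambda$ be the natural composite $\Gamma^-X\to\F\Gamma^-X\to\Gamma^+X$.
\end{definition}

\begin{lemma}\label{l:plus}
The functor $\Gamma^+$ preserves products and takes locally fibrant values. If $X$ is fibrant, $\lambda$ is a local weak equivalence. If $f$ is a trivial fibration, $\Gamma^+f$ is surjective on objects and locally a trivial fibration.
\end{lemma}

\begin{proof}
The first claim is clear. The second follows from Proposition~\ref{p:diag}(i), Corollary~\ref{c:homs} and Lemma~\ref{l:ch}.

For the third, $\diag$ has a left adjoint sending $\Delta^k$ to the representable $\Delta^k\times J^k$. The two cofaces of this cosimplicial object in degree $0$ have empty equaliser, so the left adjoint preserves monomorphisms \cite[X.4]{BK}. These are the Reedy cofibrations. Hence each $\diag(f(-,c)')$ is a trivial fibration, and Lemma~\ref{l:ch} applies.
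\end{proof}

\begin{proposition}\label{p:span}
There is a product-preserving endofunctor $Q^+$ of $\Enr{\M,\iota P}$ with natural identity-on-objects functors
\[
B\xleftarrow{\ q^+\ }Q^+B\xrightarrow{\ r^+\ }\Gamma^+NB,\qquad
s^+\colon\Gamma^-X\to Q^+\Gamma^-X,
\]
such that $q^+s^+=1$ and $r^+s^+=\Gamma^+b\circ\lambda$. If $B$ is locally fibrant, then $q^+$ and $r^+$ are locally trivial fibrations.
\end{proposition}

\begin{proof}
Consider the natural zigzag of identity-on-objects functors
\[
B\xleftarrow{\ q\ }QB\xrightarrow{\ r\ }\Gamma\Nv B\xleftarrow{\ \Gamma\varepsilon\ }\Gamma^-NB\xrightarrow{\ \lambda\ }\Gamma^+NB.
\]
All its terms preserve products in $B$. Write $V\times^h_ZW$ for $V\times_ZZ^{J^1}\times_ZW$, formed locally and levelwise, and put
\[
Q^+B=B\ \times^h_{\F B}\ \F QB\ \times^h_{\F\Gamma\Nv B}\ \F\Gamma^-NB\ \times^h_{\Gamma^+NB}\ \Gamma^+NB.
\]
Let $q^+$ and $r^+$ be the outer projections.

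For $B=\Gamma^-X$, the functors $1$, $s$, $\Gamma\upsilon$, $\Gamma^-b$ and $\lambda\circ\Gamma^-b$ form a strictly commuting cone on the zigzag. This follows from~\eqref{e:sec} and $\varepsilon\circ\diag b=\upsilon$. Together with constant paths, the cone defines $s^+$. Naturality of $\lambda$ gives the formula for $r^+s^+$.

Now let $B$ be locally fibrant. The zigzag consists of local weak equivalences, by Proposition~\ref{p:step}, Corollary~\ref{c:homs}, and Lemmas~\ref{l:N} and~\ref{l:plus}. Locally $Q^+B$ is its homotopy limit, so $q^+$ and $r^+$ are local weak equivalences.

The projection of $Q^+B$ to the product of its four displayed factors is locally a fibration, and these factors are locally fibrant. So $q^+$ and $r^+$ are locally fibrations too.
\end{proof}

\section{The nerve of an $\omega$-category}\label{s:nerve}

We seek a product-preserving functor $R\colon\wCat\to\M$ and a natural map $u\colon\iota\to R\Pi$ satisfying
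\begin{equation}\label{e:R}
RA=NR_*A,\qquad u_K=N(u_*)\circ b\colon\ \iota K\to N\iota\Gamma K\to NR_*\Pi_*\Gamma K.
\end{equation}
Here $\iota P$ acts on $R_*A$ through $u_P\colon\iota P\to R\Pi P$.

We solve these equations by a limit. Let $R_0$ be constant at the terminal diagram. Define $(R_{n+1},u_{n+1})$ by substituting $(R_n,u_n)$ into the right-hand sides of~\eqref{e:R}. Let $t_0\colon R_1\to R_0$ be the unique map, and put $t_{n+1}=N((t_n)_*)$. By induction $t_nu_{n+1}=u_n$, which is what makes $(t_n)_*$ a functor of $(\M,\iota P)$-categories.

\begin{definition}
The \textbf{nerve} is $R=\lim_nR_n$, and $u$ is induced by the maps $u_n$.
\end{definition}

Since $N$ preserves limits, equations~\eqref{e:R} hold.

\begin{proposition}\label{p:R}
For every $\omega$-category $A$ we have $RA\in\M^c$. The objects of $RA$ are those of $A$, and $(RA)(x,y)\simeq R(A(x,y))$ naturally.
\end{proposition}

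\begin{proof}
A \emph{choice of fillers} on $X\in\M$ is a chosen solution to every extension problem of every $X(c)$ along a generating trivial cofibration of $\Sp$. By Lemma~\ref{l:fillers}, choices of fillers on the homs of $B$ induce a choice of fillers on $NB$, naturally for functors that locally preserve the choices.

The terminal diagram has a unique choice, which every map into it preserves. By induction each $R_nA$ acquires a choice of fillers, and each $t_n$ preserves these. So the limit $RA$ has a choice of fillers, and is fibrant.

Thus $R_*A$ is locally fibrant for every $A$, and Lemma~\ref{l:N}(i) applies to $RA=NR_*A$. It identifies the homs. It also shows that $RA$ is $(r+1)$-complete if the nerves of all homs of $A$ are $r$-complete. Completeness follows by induction on $r$.
\end{proof}

We regard $RA$ as an object of $\C$, and put $\rho=\ell R\colon\wCat\to\Cco$.

\begin{proposition}\label{p:detect}
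A cell of $A$ is invertible if and only if it gives a coinductive isomorphism in $RA$. A functor $F$ is an equivalence if and only if $\rho F$ is one.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:R}, each iterated hom of $RA$ is equivalent to the nerve of an iterated hom $A'$ of $A$. Every object of $RA'$ comes from an object of $A'$. Every arrow of $RA'$ between such objects is equivalent to an arrow of $A'$. By Proposition~\ref{p:step}(i), composites and identities in $A'$ are, up to equivalence, those of $RA'$.

Consequently the cells of $RA$ equivalent to invertible cells of $A$ form a class with the closure property of Definition~\ref{d:equiv}. So they are coinductive isomorphisms.

Conversely, suppose that $f$ gives a coinductive isomorphism. Its two inverses may be replaced by equivalent cells $g,g'$ of $A$. The two witnesses may then be replaced by equivalent cells $1\to gf$ and $fg'\to1$ of $A$, and these again give coinductive isomorphisms. So the cells giving coinductive isomorphisms form a class with the closure property, and are invertible.

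It follows that $F$ is an equivalence exactly when $RF$ is $\infty$-surjective up to coinductive isomorphisms. Now apply Theorem~\ref{t:ORW}.
\end{proof}

In particular, the notion of equivalence does not depend on the chosen point of $P(2)$. The next lemma will be used three times.

\begin{lemma}\label{l:surj}
Let $\mathcal X$ be a class of maps $X\to RA$ with $X$ complete. Suppose that each has the form $N\phi\circ b$, where $\phi\colon\Gamma^-X\to R_*A$ is surjective on objects and is locally a weak equivalence followed by a member of $\mathcal X$. Then every member of $\mathcal X$ is $\infty$-surjective.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:N}(iii), every member is essentially surjective, and its maps on homs are equivalent to members. Use induction on the depth of the iterated hom.
\end{proof}

By~\eqref{e:R}, the maps $u_K$ form such a class. An $\infty$-groupoid is coinductively complete, so we obtain:

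\begin{corollary}\label{c:Pi}
The object $\rho\Pi K$ is naturally equivalent to the homotopy type of $K$.
\end{corollary}

\section{The comparison theorem}\label{s:main}

We now construct a homotopy inverse to $R$. Define a product-preserving functor $\Pi^+\colon\M\to\wCat$ and a natural map $j\colon\Pi\to\Pi^+\iota$ by the recursion
\[
\Pi^+X=\Pi^+_*\Gamma^+X,\qquad
j_K\colon\ \Pi_*\Gamma K\xrightarrow{\ j_*\ }\Pi^+_*\iota\Gamma K\xrightarrow{\ \Pi^+_*\lambda\ }\Pi^+_*\Gamma^+\iota K.
\]
Here and below, $\Pi P$ acts on $\Pi^+_*B$ through $j_P$. Lemma~\ref{l:plus} and induction on the depth of iterated homs give:

\begin{lemma}\label{l:tf}
The functor $\Pi^+$ preserves trivial fibrations.
\end{lemma}

We treat the two composites of $R$ and $\Pi^+$ in turn.

\begin{proposition}\label{p:unit}
There is a natural map $\eta\colon X\to R\Pi^+X$, which is $\infty$-surjective for $X\in\M^c$.
\end{proposition}

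\begin{proof}
We require
\[
\eta_X=N(\eta_*\circ\lambda)\circ b,\qquad\eta_{\iota K}=Rj_K\circ u_K.
\]
The second equation, for the spaces $P(k)$, ensures that $\eta_*\colon\Gamma^+X\to R_*\Pi^+_*\Gamma^+X$ respects the actions of $\iota P$.

We construct maps $\eta_n$ into $R_n\Pi^+X$ by induction, using the first equation to pass from $n$ to $n+1$. The second equation is inherited, since by naturality
\begin{align*}
N\bigl((\eta_n)_*\circ\lambda\bigr)\circ b
&=N\bigl((R_n\Pi^+)_*\lambda\circ(R_nj)_*\circ(u_n)_*\bigr)\circ b\\
&=R_{n+1}j_K\circ u_{n+1}
\end{align*}
on $\iota K$. By induction the $\eta_n$ are compatible with the $t_n$, so they define $\eta$.

Let $X\in\M^c$. Then $\lambda$ is a local weak equivalence and the homs of $\Gamma^+X$ lie in $\M^c$, by Lemmas~\ref{l:N}(ii) and~\ref{l:plus}. The functor $\eta_*\circ\lambda$ is the identity on objects. So Lemma~\ref{l:surj} applies to the class of these $\eta_X$.
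\end{proof}

\begin{proposition}\label{p:H}
There is an endofunctor $H$ of $\wCat$ with natural trivial fibrations
\[
A\xleftarrow{\ p\ }HA\xrightarrow{\ p'\ }\Pi^+RA.
\]
\end{proposition}

\begin{proof}
We define, by simultaneous recursion, a product-preserving functor $H$, natural maps $p$ and $p'$, and a natural map $\sigma\colon\Pi\to H\Pi$ satisfying
\begin{equation}\label{e:sigma}
p\sigma=1,\qquad p'\sigma=\Pi^+u\circ j.
\end{equation}

Let $\Pi P$ act on $H_*A$ through $\sigma_P$. By~\eqref{e:sigma}, both $p_*\colon H_*A\to A$ and $p'_*\colon H_*A\to\Pi^+_*R_*A$ are functors of $(\wCat,\Pi P)$-categories, that is, of $\omega$-categories. Define $HA$ by the pullback
\[
\begin{array}{ccc}
HA&\xrightarrow{\ \ \pi_2\ \ }&\Pi^+_*Q^+R_*A\\[3pt]
{\scriptstyle\pi_1}\big\downarrow&&\big\downarrow{\scriptstyle\Pi^+_*q^+}\\[3pt]
H_*A&\xrightarrow{\ \ p'_*\ \ }&\Pi^+_*R_*A.
\end{array}
\]
This construction preserves products. Put
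\[
p=p_*\circ\pi_1,\qquad p'=\Pi^+_*r^+\circ\pi_2.
\]
The codomain of $p'$ is $\Pi^+_*\Gamma^+NR_*A=\Pi^+RA$, as required.

For $A=\Pi K=\Pi_*\Gamma K$, define $\sigma_K$ by
\[
\pi_1\sigma_K=\sigma_*,\qquad
\pi_2\sigma_K=\Pi^+_*\bigl(Q^+u_*\circ s^+\bigr)\circ j_*,
\]
where $u_*\colon\iota\Gamma K\to R_*A$. Both components have the image $\Pi^+_*u_*\circ j_*$ in the lower right corner. For the first this is~\eqref{e:sigma} on homs, and for the second it follows from $q^+s^+=1$.

We check~\eqref{e:sigma} at the new level. We have $p\sigma_K=p_*\sigma_*=1$. By Proposition~\ref{p:span} and~\eqref{e:R},
\[
p'\sigma_K=\Pi^+_*\bigl(\Gamma^+Nu_*\circ\Gamma^+b\circ\lambda\bigr)\circ j_*=\Pi^+u_K\circ j_K.
\]
The functors $R$, $\Pi^+$ and $Q^+$ have already been defined, and $H,p,p',\sigma$ occur on the right only through their action on homs. So the recursion is an induction on truncations.

It remains to prove that $p$ and $p'$ are trivial fibrations. Say that a functor is \emph{onto to depth $n$} if it and its maps on $k$-fold iterated homs, for $k\le n$, are surjective on objects. This property is stable under composition and pullback.

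Both $p$ and $p'$ are bijective on objects. Suppose that they are onto to depth $n$ for every $A$. By Proposition~\ref{p:R}, the category $R_*A$ is locally fibrant. So $\Pi^+_*q^+$ and $\Pi^+_*r^+$ are locally trivial fibrations, by Proposition~\ref{p:span} and Lemma~\ref{l:tf}.

On homs, $p$ is a pullback of $\Pi^+q^+$ followed by $p_{A(x,y)}$. Similarly, $p'$ is a pullback of $p'_{A(x,y)}$ followed by $\Pi^+r^+$. So both are onto to depth $n+1$.
\end{proof}

\begin{theorem}\label{t:main}
The functor $\rho$ induces an equivalence $\wCat[\mathcal W^{-1}]\simeq\Cco$. More generally, let $\mathcal D\subset\Cco$ be a full subcategory closed under equivalences. Then $\rho$ exhibits $\mathcal D$ as the localisation of $\rho^{-1}\mathcal D$ at its equivalences.
\end{theorem}

\begin{proof}
Let $\M^c_{\mathcal D}\subset\M^c$ consist of the $X$ with $\ell X\in\mathcal D$, and let $\mathcal W'$ be its class of maps inverted by $\ell$. By Lemma~\ref{l:reduced}, inverting the levelwise weak equivalences of $\M^c_{\mathcal D}$ gives $\ell^{-1}\mathcal D\subset\C$. Since $\ell$ is a reflection, inverting $\mathcal W'$ gives $\mathcal D$.

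By Proposition~\ref{p:detect}, the functor $R\colon\rho^{-1}\mathcal D\to\M^c_{\mathcal D}$ sends $\mathcal W$ into $\mathcal W'$. By Proposition~\ref{p:unit}, the map $\eta_X$ is inverted by $\ell$. So $\Pi^+$ maps $\M^c_{\mathcal D}$ into $\rho^{-1}\mathcal D$. By naturality of $\eta$ and Proposition~\ref{p:detect}, it sends $\mathcal W'$ into $\mathcal W$.

Now $\eta$ connects the identity to $R\Pi^+$ through $\mathcal W'$, and Proposition~\ref{p:H} connects the identity to $\Pi^+R$ through $\mathcal W$. So $R$ and $\Pi^+$ induce inverse equivalences on the localisations.
\end{proof}

\section{Groupoids, $n$-categories and Trimble's original paths}\label{s:cons}

\begin{proof}[Proof of Theorem~\ref{A}]
The main assertion is Theorem~\ref{t:main}.

The unit $RA\to\rho A$ is $\infty$-surjective, by Theorem~\ref{t:ORW} and the completeness of $\rho A$. It therefore reflects coinductive isomorphisms, as their witnesses can be lifted. It also induces equivalences $\rho(A(x,y))\simeq(\rho A)(x,y)$.

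Let $\mathcal G_n\subset\wCat$ consist of the $A$ whose cells above dimension $n$ are invertible. By the preceding paragraph and Proposition~\ref{p:detect}, we have $A\in\mathcal G_n$ exactly when $\rho A$ is an $(\infty,n)$-category. Theorem~\ref{t:main} now gives (ii). The case $n=0$ and Corollary~\ref{c:Pi} give (i), for $\Pi$ and hence for $\Pi\circ\Sing$.

For (iii), Trimble's induction defines $(n\text{-}\Cat,\Pi_{(n)})=D^n(\Set,\pi_0)$. We construct product-preserving functors
\[
\tau_n\colon\mathcal G_n\to n\text{-}\Cat,\qquad i_n\colon n\text{-}\Cat\to\mathcal G_n,
\]
with $\tau_n\Pi\cong\Pi_{(n)}$ and $\tau_ni_n\cong1$, and a natural map $A\to i_n\tau_nA$ that $\tau_n$ sends to the identity.

Let $\tau_0A$ be the set of objects modulo the existence of an arrow. Then $\tau_0\Pi\cong\pi_0$ by Corollary~\ref{c:homs}. Let $i_0$ form discrete $\omega$-categories, whose homs are terminal or empty. Put $\tau_{n+1}=(\tau_n)_*$ and $i_{n+1}=(i_n)_*$, letting $\Pi P$ act through $\Pi P\to i_n\tau_n\Pi P$. The natural map at level $n+1$ is given locally by the one at level $n$.

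A functor of $n$-categories is called an equivalence if $i_n$ sends it to one. Unwinding, this means that it is essentially surjective at each level below $n$ and bijective on the $n$-fold homs.

The weak $n$-categories are the $(\infty,n)$-categories whose $n$-fold homs are sets \cite{Ha}; call this subcategory $\mathcal D$. The functor $i_n$ lands in $\rho^{-1}\mathcal D$. For $A\in\rho^{-1}\mathcal D$, the map $A\to i_n\tau_nA$ is an equivalence. Indeed, when $n=0$ it is surjective on objects and each hom of $A$ is empty or equivalent to the terminal object. When $n>0$ it is bijective on objects and, by induction, locally an equivalence.

So $i_n$ and $\tau_n$ induce inverse equivalences between the localisations of $n\text{-}\Cat$ and $\rho^{-1}\mathcal D$. Theorem~\ref{t:main} finishes the proof.
\end{proof}

We now return to Trimble's path structure. For $p\in\EE$, let $x_p\colon[0,1]\to[0,1]$ be $0$ before $p$, affine on $p$, and $1$ after $p$. The map $c\mapsto\sum_ix_{c_i}$ embeds $C$ in Trimble's operad, so $\Sing_*\Path X$ is a $P$-category.

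Realise $T_\Phi$ inside $[0,1]^\Phi$ by sending each down-set to its indicator function. For $\alpha\in\Conf(\Phi)$, the point $x_\alpha(t)=(x_{\alpha(p)}(t))_{p\in\Phi}$ lies in this realisation. Indeed, its coordinates decrease along $\preceq$, and those strictly between $0$ and $1$ include no pair related by $\ll$.

A map $g\colon T_\Phi\to U\Sing X$ therefore gives a path $t\mapsto g(x_\alpha(t))$ in $X$, depending continuously on $\alpha$. This construction respects morphisms of event sets and composition. So it defines a natural functor
\[
\phi\colon\Gamma\Sing X\to\Sing_*\Path X.
\]

\begin{lemma}\label{l:phi}
The functor $\phi$ is a local weak equivalence.
\end{lemma}

\begin{proof}
The inclusion of constants $X\to X^{\Delta^k}$ induces local weak equivalences on both sides, by Corollary~\ref{c:homs} on the left. So we may pass to diagonals over $k$.

Let $G_\bullet(\Phi)$ be the singular complex of the space of maps from the realisation of $T_\Phi$ to $X$ with endpoints $x,y$. It satisfies the hypothesis of Corollary~\ref{c:edge}. On $G_\bullet\lan1$, the map $\phi$ restricts to the standard weak equivalence from the singular complex of the path space to the diagonal on the right.
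\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Define $\res\colon\Tr\to\wCat$ and a natural map $e\colon\Pi\Sing\to\res\Pi_\omega$ by the recursion
\[
\res A=\res_*A,\qquad e_X=e_*\circ\Pi_*\phi.
\]
Here $\Pi P$ acts on $\res_*A$ through $e_C$ and the inclusion of $C$ in Trimble's operad.

The functor $\res$ changes neither the cells, nor the identities, nor the composites given by a point of $C(2)$. So it preserves and reflects equivalences. By Proposition~\ref{p:detect}, the functor $\rho\res$ inverts exactly the equivalences.

The maps $\theta_X=Re_X\circ u\colon\iota\Sing X\to R\res\Pi_\omega X$ satisfy $\theta_X=N(\theta_*\circ\iota_*\phi)\circ b$, by~\eqref{e:R} and naturality of $u$. By Lemmas~\ref{l:phi} and~\ref{l:surj}, they are $\infty$-surjective. Hence $\rho\res\Pi_\omega X$ is naturally the homotopy type of $X$.
\end{proof}

\begin{remark}\label{rem:short}
Theorem~\ref{B} shows that the homotopy theory of spaces is a retract of that of Trimble's original $\omega$-groupoids. It does not show that the two are equivalent, or that $\res$ is a homotopy equivalence.

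To run our proof for $\Tr$, we would need counterparts of $\lambda$ and $s$ defined on ordinary paths. Our $s$ uses the events recorded in a path. An ordinary path has no such record and can be cut at every instant, whereas an element of $Q$ is built from finitely many events. We do not know whether this is a real obstruction.
\end{remark}

\appendix
\section{Appendix: two lemmas on diagrams}

\begin{lemma}\label{l:reduced}
The localisation of $\M^c$ at its weak equivalences is $\C$. The same holds for any full subcategory of $\C$ closed under equivalences and its preimage in $\M^c$.
\end{lemma}

\begin{proof}
Complete $r$-fold Segal spaces model $(\infty,r)$-categories \cite{BSP}, and the core is given by setting the last index to $0$. So $\C$ is presented by the diagrams $(\Delta^\infty)^\op\to\Sp$ that restrict to complete $r$-fold Segal spaces for every $r$. Such diagrams are reduced up to weak equivalence.

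It suffices to replace them functorially by reduced fibrant ones. We may first replace them functorially by injectively fibrant diagrams $X$.

Define presheaves of sets $\bar y(c)$ on $\Delta^\infty$ as follows. Let $\bar y(0)$ be a point. Obtain $\bar y(n,c)$ from the external product $\Delta^n\boxtimes\bar y(c)$ by collapsing each $\{i\}\boxtimes\bar y(c)$ to a point. This is functorial, and $\bar y(c)$ receives a natural map from the representable at $c$.

Let $\bar X(c)$ be the space of maps $\bar y(c)\to X$. Then $\bar X$ is reduced and levelwise fibrant, and maps naturally to $X$. We show that $\bar X(c)\to X(c)$ is a weak equivalence, by induction on the position of the last non-zero entry of $c$.

Each $X(n,-)$ is injectively fibrant and reduced up to weak equivalence. So the space of maps $\Delta^n\boxtimes\bar y(c)\to X$ is equivalent to $X(n,c)$, by induction. The pushout defining $\bar y(n,c)$ is along a monomorphism. Hence
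\[
\bar X(n,c)\simeq X(n,c)\times^h_{X(0,c)^{n+1}}X(0,0)^{n+1}\simeq X(n,c).
\]
The replacement stays within each weak equivalence class, which gives the last assertion.
\end{proof}

\begin{lemma}\label{l:fillers}
Choices of fillers on the homs of an $(\M,\iota P)$-category $B$ can be made to induce a choice of fillers on $NB$, in such a way that $N$ takes functors locally preserving the choices to maps preserving them.
\end{lemma}

\begin{proof}
Apply the left adjoints of the evaluation functors $\M\to\Sp$ to the generating trivial cofibrations of $\Sp$. This gives a set $\mathcal J$ of maps in $\M$, and a choice of fillers is a choice of extensions along the members of $\mathcal J$.

The functor $N$ is an accessible limit-preserving functor between locally presentable categories. So it has a left adjoint $N_!$.

Fix $i\colon V\to W$ in $\mathcal J$. The small object argument gives a map $N_!V\to B_i$, where $B_i$ is locally fibrant, which is a transfinite composite of pushouts of maps $\Sigma i'$ with $i'\in\mathcal J$. By Lemma~\ref{l:N}(i), the diagram $NB_i$ is fibrant. So we may fix, once and for all, an extension $w_i\colon W\to NB_i$ of the adjunct $V\to NB_i$.

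Now let $B$ have choices of fillers on its homs, and let $V\to NB$ be given. The choices extend its adjunct $N_!V\to B$ canonically, one cell at a time, to a functor $B_i\to B$. We choose
\[
W\xrightarrow{\ w_i\ }NB_i\longrightarrow NB
\]
as the filler. A functor $B\to B'$ that locally preserves the choices commutes with these canonical extensions, by transfinite induction. So its image under $N$ preserves the chosen fillers.
\end{proof}

\end{document}
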